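\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sf}{{\cal S}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\dl}{\boldsymbol{\delta}}

\begin{document}
\title{Exact Constraints on Multiscaling in the Randomly Forced
Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two bounds for the three-dimensional randomly forced
Navier-Stokes equation (RFNSE) with force variance $\sim Ak^{1-y}$.
They hold in every statistical steady state, uniformly in the viscosity
and in the number of Fourier modes. The first,
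$\Sf_1(r)\Sf_2(r)\geq cAr^{y-3}$, shows that the structure-function
exponents obey $\zeta_1+\zeta_2\leq y-3$. For $y=4$ it gives
$\zeta_2\leq 2/3$ and, if $\zeta_3=1$, it forces $\zeta_p=p/3$ for all
$0<p\leq 3$. Thus the multiscaling exponents measured in turbulence
forced at large scales cannot occur at $y=4$, nor in an interval above
it; the She-Leveque values require $y>4.059$. The second bound shows
that, at $y=4$, any Kolmogorov-scaled limiting distribution of velocity
increments $w$ has a tail at least as heavy, in integrated form, as
$w^{-4}$.
\end{abstract}

\maketitle

Kolmogorov's 1941 theory (K41) predicts that the structure functions
$\Sf_p(r)=\av{|\bv(\bx+{\bf r})-\bv(\bx)|^p}$ of a turbulent velocity
field grow as $r^{\zeta_p}$, with $\zeta_p=p/3$, when $r$ lies between
the dissipation scale $\eta_d$ and the outer scale $L$ \cite{k41}.
Experiments, and simulations of the Navier-Stokes equation forced at
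large scales ($3d$NSE), find $\zeta_3\simeq1$ but a strictly concave
$\zeta_p$ \cite{frisch,sreant}, which is fitted well by the She-Leveque
(SL) formula $\zeta_p=p/9+2[1-(2/3)^{p/3}]$ \cite{sl}. Many attempts to
calculate these exponents start from the randomly forced Navier-Stokes
equation (RFNSE), whose white-in-time force has a variance
$\sim k^{4-d-y}$ in $d$ dimensions. For $d=3$ the renormalization group
(RG) yields an energy spectrum $E(k)\sim k^{1-2y/3}$, which takes the
K41 form at $y=4$ \cite{rg}. However, this is an expansion about $y=0$
\cite{eyink}, and a recent five-loop calculation at large $d$ suggests
that its fixed point cannot be continued to $y=4$ \cite{adzh}. Sain,
Manu, and Pandit (SMP) \cite{smp} simulated the RFNSE and reported a K41
spectrum and multiscaling for $y\geq4$. At $y=4$ the ratios
$\zeta_p/\zeta_2$ that they obtained by extended self-similarity (ESS)
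\cite{ess} matched the SL values, so they placed this model in the
universality class of the $3d$NSE, at least in the ESS sense. From
larger simulations, Biferale {\em et al.} \cite{blt,bclst} argued that
the $3d$NSE exponents are recovered for $y>y_c=4$; by analogy with
passive scalars they proposed that, for rougher forces, low orders scale
dimensionally while high orders may stay anomalous. These conclusions
are numerical or heuristic. Anomalous exponents have been established
for a passive scalar \cite{az}, but for the velocity the chief exact
constraint is still the energy-flux relation \cite{frisch,bcpw}. This
says little about $p<3$: at the level of single-scale distributions,
every concave, nondecreasing $\zeta_p$ with $\zeta_0=0$ and
$\zeta_3\leq1$ is compatible with the four-fifths law \cite{hamz}. Our
aim is to decide, from the equation of motion alone, whether the RFNSE
with $y=4$ can have the exponents of the $3d$NSE.

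We find that it cannot, unless the $3d$NSE itself has no anomaly for
$p\leq3$. We first prove a lower bound on $\Sf_1\Sf_2$, which yields
\begin{equation}
\zeta_1+\zeta_2\leq y-3,\qquad \zeta_2\leq \tfrac23(y-3).
\label{exps}
\end{equation}
To our knowledge this is the first proof that the RG prediction bounds
$\Sf_2$ from below at arbitrarily large Reynolds numbers. Next we show
that, for $y=4$, the value $\zeta_2=2/3$ is incompatible with the SL
ratios (Table~\ref{tab}), and that the SL exponents require
$y>4.059$. We then prove a bound on the tail of the distribution of
velocity increments at $y=4$, which excludes a K41 scaling function with
a Gaussian or stretched-exponential tail. These results use no closure
and no assumption about the dissipation. Finally we show that, {\em if}
the tail is as light as our bound allows, then $\zeta_p=p/3$ for $p<3$
and $\zeta_p<p/3$ for $p>3$.

We work with the dealiased equation that a pseudospectral code solves.
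The velocity $\bv=\sum_\bk\bv_\bk e^{i\bk\cdot\bx}$ is incompressible,
is periodic in a cube of side $L$, and contains the modes $0<k\leq K$;
the cutoff $K$ is arbitrary. On these modes
\begin{equation}
\partial_t\bv+\bv\cdot\nabla\bv+\nabla\varpi
=\nu\nabla^2\bv-\nu_H\nabla^4\bv+{\bf f},
\end{equation}
where $\varpi$ is the pressure, $\nu>0$, and $\nu_H\geq0$. The Gaussian
force has zero mean, and $\av{f_i(\bx,t)f_j({\bf 0},0)}$ equals
\begin{equation*}
A\,\delta(t)\,L^{-3}\sum_{0<k\leq K}k^{1-y}
\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)e^{i\bk\cdot\bx},
\end{equation*}
with $y>0$. This is a finite system of stochastic differential equations
with linear damping and an energy-conserving nonlinearity, so steady
states exist and all their moments are finite. Angular brackets denote
an average over any one steady state, over $\bx$, and, where it occurs,
over a uniformly distributed unit vector $\bn$; thus we need not assume
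homogeneity or isotropy. We define
\begin{gather*}
u_r=(Ar^{y-3})^{1/3},\qquad
\bw_r=\frac{\bv(\bx+r\bn)-\bv(\bx)}{u_r},\\
s_p(r)=\av{|\bw_r|^p}=\frac{\Sf_p(r)}{u_r^p},\qquad
R_r=\frac{u_r/r}{\nu r^{-2}+\nu_Hr^{-4}} .
\end{gather*}
As in Ref.~\cite{smp}, $\eta_d$ is the scale at which the local Reynolds
number $R_r$ is $1$; for larger $r$ we have
$R_r\geq(r/\eta_d)^{y/3}$. By the inertial range we mean
\begin{equation}
\max(\eta_d,K^{-1})\leq r\leq c_0L .
\label{range}
\end{equation}
Here and below $c_0$, $c$, and $C$ are positive constants that depend
only on $y$; the last two may change from line to line. Our two bounds
are as follows. For every $r$ in the range (\ref{range}),
\begin{equation}
\Sf_1(r)\,\Sf_2(r)\geq c\,A\,r^{y-3}.
\label{main}
\end{equation}
For $y=4$, every $M\geq1$, and every $r_1<r_2$ in this range, the tail
moment $T_M(r)=\av{|\bw_r|^2\,1_{\{|\bw_r|>M\}}}$ obeys
\begin{equation}
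\int_{r_1}^{r_2}T_M(r)\,\frac{dr}{r}\geq
\frac{c}{M}\ln\frac{r_2}{r_1}-CM^2 .
\label{tail}
\end{equation}

Both proofs rest on two ingredients. (1) Increments over any separation
are controlled by those over a distance $r$. Let
$\dl_\ba=\bv(\bx+r\ba)-\bv(\bx)$ and $m(\ba)=\av{|\dl_\ba|^p}^{1/p}$,
with $p\geq1$. Minkowski's inequality gives
$m(\ba+\bb)\leq m(\ba)+m(\bb)$. The sum of two independent, uniformly
distributed unit vectors has the density $1/(8\pi|\bb|)\geq1/(16\pi)$ in
the ball $|\bb|\leq2$, so
$\int_{|\bb|\leq2}m\,d^3b\leq32\pi\Sf_p(r)^{1/p}$. If $|\ba|\leq1$, we
average $m(\ba)\leq m(\bb)+m(\ba-\bb)$ over $|\bb|\leq1$ and get
$m(\ba)\leq48\Sf_p(r)^{1/p}$. A longer vector can be cut into at most
$1+|\ba|$ such pieces, whence
\begin{equation}
\av{|\dl_\ba|^p}\leq 48^p(1+|\ba|)^p\,\Sf_p(r).
\label{chain}
\end{equation}

(2) The band-passed velocity obeys an equation from which sweeping can
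be removed exactly. Fix a real, radial, nonzero kernel $\Psi$ whose
Fourier transform $\hat\Psi(\kappa)$ is smooth and supported in
$1/4\leq\kappa\leq1/2$. Then $\int\Psi=0$, and $\Psi$ and its
derivatives decay rapidly, i.e., faster than any power. Take $r$ in the
range (\ref{range}), use $r$ and $u_r$ as the units of length and
velocity, and set $\bY(\bx)=\int\Psi(\ba)\dl_\ba\,d^3a$. Since
$rK\geq1$, the filter passes only retained modes, and
\begin{equation}
\partial_t\bY+\bv\cdot\nabla\bY=\bN-\nabla Q-\bV+\bar{\bf f},
\label{filt}
\end{equation}
where $\bar{\bf f}$ is the filtered force and
\begin{gather}
\bN=\int(\nabla\Psi\cdot\dl_\ba)\,\dl_\ba\,d^3a,\quad
Q=\int\dl_\ba\cdot H\dl_\ba\,d^3a,\nonumber\\
\bV=R_r^{-1}\int G\,\dl_\ba\,d^3a .
\label{terms}
\end{gather}
Here $G$ is a convex combination of $-\nabla^2\Psi$ and $\nabla^4\Psi$,
and $H_{ij}=-\partial_i\partial_j\nabla^{-2}\Psi$ decays rapidly because
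$\hat\Psi$ vanishes near the origin. To check Eq.~(\ref{filt}), note
that the filtered inertial term and pressure are the integrals of
$\bv\bv(\bx+\ba)$ against $\nabla\Psi$ and $H$, and insert
$\bv(\bx+\ba)=\bv(\bx)+\dl_\ba$. The terms quadratic in $\bv(\bx)$ drop
out because the kernels have zero integral. Incompressibility gives
\begin{equation}
\int\nabla\Psi\cdot\dl_\ba\,d^3a=0,\qquad \int H\dl_\ba\,d^3a=0,
\label{inc}
\end{equation}
and the one remaining cross term is $-\bv\cdot\nabla\bY$. In the same
way $\partial_lQ$ is given by the formula for $Q$ with $H$ replaced by
$-\partial_lH$. Increment representations of this kind are familiar from
work on Onsager's conjecture \cite{cet}.

By cubic symmetry the covariance of $\bar{\bf f}$ at a point is
$\sigma^2\delta_{ij}\delta(t-t')$, where, in our units,
\begin{equation*}
\sigma^2=\frac23\Big(\frac rL\Big)^3
\sum_{\boldsymbol\kappa\in(2\pi r/L)\mathbb{Z}^3}
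\kappa^{1-y}\hat\Psi(\kappa)^2 .
\end{equation*}
This is a Riemann sum for a positive integral, so
$c\leq\sigma^2\leq C$ if $c_0$ is small enough. Now let $\phi$ be a
smooth function with bounded first and second derivatives, and apply
It\^o's formula to $\phi(\bY)$. The sweeping term
$\bv\cdot\nabla\phi(\bY)$ is a divergence and has zero average, so
\begin{equation}
\av{\nabla_Y\phi\cdot(\bN-\nabla Q-\bV)}
+\tfrac12\sigma^2\av{\nabla_Y^2\phi}=0 .
\label{master}
\end{equation}
A quadratic $\phi$ would give the usual energy budget, which is cubic in
the increments. We use instead functions of linear growth, for which the
first term is controlled by {\em second} moments. The general idea of
relating a stationary density to its drift and noise is well known
\cite{pdf}; what matters here is that the drift in Eq.~(\ref{master})
contains neither the sweeping velocity nor the dissipation rate.

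We begin with the bound (\ref{main}). Equations (\ref{chain}) and
(\ref{terms}) and $R_r\geq1$ give
$\av{|\bN-\nabla Q-\bV|}\leq C(s_2+s_1)$. Given a smooth $g\geq0$ of
compact support, choose $\phi$ to depend only on the component $Y_1$,
with $\phi''=g$ and $|\phi'|\leq\frac12\int g$. Equation (\ref{master})
yields $\av{g(Y_1)}\leq C(s_1+s_2)\int g$. Hence $Y_1$ has a probability
density that nowhere exceeds
\begin{equation}
\rho_*=C(s_1+s_2).
\label{dens}
\end{equation}
It follows that
$\av{|Y_1|}\geq\int_0^{1/(2\rho_*)}(1-2\rho_*t)\,dt=1/(4\rho_*)$. But
$\av{|Y_1|}\leq Cs_1$ by Eq.~(\ref{chain}), so $1\leq Cs_1(s_1+s_2)$.
Put $\xi=(s_1s_2)^{1/3}$. Since $s_1^2\leq s_2$, we have $s_1\leq\xi$,
and therefore $1\leq C(\xi^2+\xi^3)$. Thus $\xi\geq c$, which is
Eq.~(\ref{main}). Moreover $s_2\geq\xi^2$, so
\begin{equation}
\Sf_2(r)\geq c\,A^{2/3}r^{2(y-3)/3}.
\label{s2}
\end{equation}
At $y=4$ this is the lower-bound half of Kolmogorov's two-thirds law.
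Since $s_2\geq c$, we also have $\rho_*\leq Cs_2$, and
$\av{Y_1^2}\geq(4\rho_*)^{-2}$ bounds the energy in each octave:
\begin{equation*}
\sum_{1/4\leq kr\leq1/2}\av{|\bv_\bk|^2}\geq c\,u_r^2/s_2(r)^2 .
\end{equation*}

We turn now to the exponents. We define $\zeta_p$ as the limit of
$\ln[\Sf_p(r)/u_L^p]/\ln(r/L)$ along a sequence of steady states and
inertial-range separations with $r/L\to0$, whenever this limit exists.
This is the usual exponent if $\Sf_p\simeq C_pu_L^p(r/L)^{\zeta_p}$ with
amplitudes independent of the Reynolds number, and powers of $\ln(L/r)$
do not affect it. Equations (\ref{main}) and (\ref{s2}) then give
Eq.~(\ref{exps}). They also show that dimensional scaling at one order
$q\geq2$ spreads to all lower orders. Indeed, if $s_q\leq B^q$,
H\"older's inequality gives $s_p\leq B^p$ for $0<p\leq q$, so
$s_1\geq cB^{-2}$ by Eq.~(\ref{main}). H\"older's inequality also gives
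$s_p\geq s_1^p$ for $p\geq1$ and $s_p\geq s_1^{2-p}s_2^{p-1}$ for $p<1$.
Thus each $s_p$ lies between constant multiples of two fixed powers of
$B$. If $B$ is a constant, $\Sf_p$ is comparable to $u_r^p$; and if we
let $B=(L/r)^{o(1)}$ we obtain, for $q\geq2$,
\begin{equation}
\zeta_q=\frac{q(y-3)}3\ \Longrightarrow\
\zeta_p=\frac{p(y-3)}3,\quad 0<p\leq q .
\label{rigid}
\end{equation}
For $3<y\leq4$ the RG spectrum alone therefore implies the absence of
multiscaling for $p\leq2$. This accords with the collapse of the cores
of the increment distributions seen at $y=3.5$ \cite{bclst}.

\begin{table}[t]
\caption{Low-order exponents of the RFNSE with $y=4$, compared with the
SL values for the $3d$NSE. The last column gives what is assumed in
addition to the existence of the exponents.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Quantity & SL & RFNSE & Assumption\\ \hline
$\zeta_1+\zeta_2$ & 1.060 & $\leq1$ & none\\
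$\zeta_2$ & 0.696 & $\leq2/3$ & none\\
$\zeta_1/\zeta_2$ & 0.523 & $1/2$ & $\zeta_2=2/3$ or $\zeta_3=1$\\
$\zeta_3/\zeta_2$ & 1.437 & $3/2$ & $\zeta_3=1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

There are two consequences for universality. (a) Let $\zeta_p^*$ be the
$3d$NSE exponents, with $\zeta_3^*=1$. The H\"older inequalities just
used show that $\zeta_1^*+\zeta_2^*\geq1$, with equality only if
$\zeta_p^*=p/3$ for all $0<p\leq3$. If the $3d$NSE has any anomaly at
these orders, the RFNSE can therefore share its exponents only when
\begin{equation}
y\geq3+\zeta_1^*+\zeta_2^*>4 .
\label{yc}
\end{equation}
The SL formula gives $3+\zeta_1^*+\zeta_2^*=4.0598\ldots$. So $y_c=4$,
where the mean flux becomes independent of scale, is not the threshold
for universality of all the exponents. A shift of this kind is what one
would guess by extending to $p<3$ the competition between dimensional
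and anomalous terms proposed in Ref.~\cite{bclst}; Eq.~(\ref{yc}) proves
it without that ansatz. (b) The weaker, ESS form of universality at
$y=4$ is incompatible with a K41 spectrum: if $\zeta_2=2/3$,
Eq.~(\ref{rigid}) gives $\zeta_1/\zeta_2=1/2$ (Table~\ref{tab}). The SL
ratios could survive only if $\zeta_2<0.657$ and $\zeta_3<0.944$, in
which case $\Sf_3$ would exceed its K41 value by a power of $L/r$, and
not merely by the logarithm anticipated by SMP. The differences in
Table~\ref{tab} are of a few percent, so we do not question the data of
Ref.~\cite{smp}; logarithms are known to mimic multiscaling over short
ranges in the analogous Burgers problem \cite{mitra}.

We consider next the distribution of increments for $y=4$ and prove
Eq.~(\ref{tail}). The idea is to derive a K\'arm\'an-Howarth-Monin
relation from which large increments are omitted, with an error that is
controlled by $T_M$. In our units, call an increment over a separation
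$\bz$ {\em large} if its modulus exceeds $M|\bz|^{1/3}$. Let $\bd_\ba=0$
if $\dl_\ba$ is large and $\bd_\ba=\dl_\ba$ otherwise, and put
\begin{equation*}
\bar T(r)=\int(1+|\ba|)^{-8}\,T_M(r|\ba|)\,d^3a .
\end{equation*}
Chebyshev's inequality shows that, for each rapidly decaying kernel $g$
that we use and for $j=0,1,2$,
\begin{equation}
\int|g(\ba)|\,\av{|\dl_\ba|^j1_{\{\dl_\ba\ {\rm large}\}}}\,d^3a
\leq CM^{j-2}\bar T .
\label{cheb}
\end{equation}
Define $\bY^<$, $\bN^<$, and $Q^<$ by replacing $\dl_\ba$ with $\bd_\ba$
in $\bY$, $\bN$, and $Q$. Then, with a fixed constant $C_0$,
\begin{gather}
|\bY^<|\leq C_0M,\qquad |\bN^<|+|Q^<|\leq CM^2,\nonumber\\
\av{M|\bY-\bY^<|+|\bN-\bN^<|+|Q-Q^<|}\leq C\bar T .
\label{split}
\end{gather}
In Eq.~(\ref{master}) take a radial $\phi$ with
$d\phi/d|\bY|=\int_0^{|\bY|}\chi(t)\,dt$, where the smooth function
$\chi$ falls from $1$, for $t\leq2C_0M$, to $0$, for $t\geq3C_0M$. The
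Hessian of $\phi$ lies between zero and the identity, and
$\nabla_Y\phi(\bY^<)=\bY^<$. Hence $\bZ=\nabla_Y\phi(\bY)$ obeys
\begin{equation}
|\bZ|\leq3C_0M,\qquad|\bZ-\bY^<|\leq|\bY-\bY^<| ,
\label{Z}
\end{equation}
and so $|\bZ-\bY|\leq2|\bY-\bY^<|$. We estimate the four terms of
Eq.~(\ref{master}) in turn; the constants implied by $O(\cdot)$ are of
the same kind as $C$.

(a) Forcing: We have $0\leq\nabla_Y^2\phi\leq3$, and $\nabla_Y^2\phi=3$
unless $|\bY-\bY^<|>C_0M$. By Eq.~(\ref{split}) this event has
probability at most $C\bar T/M^2$, so
$\av{\nabla_Y^2\phi}=3+O(\bar T)$.

(b) Viscosity: Equation (\ref{cheb}) gives
$\av{|\bV|}\leq C(M+\bar T/M)/R_r$, so
$\av{\bZ\cdot\bV}=O(M^2/R_r+\bar T)$.

(c) Pressure: Let $\Gamma$ be a radial kernel whose transform is smooth,
lies between $0$ and $1$, equals $1$ for $\kappa\leq1/2$, and vanishes
for $\kappa\geq1$. Then $Q=\Gamma*Q$. The field $\tilde Q=\Gamma*Q^<$
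obeys $|\nabla\tilde Q|\leq CM^2$ and
$\av{|\nabla(Q-\tilde Q)|}\leq C\bar T$. Since $\nabla\cdot\bY=0$, we
have $\av{\bY\cdot\nabla\tilde Q}=0$. Therefore
\begin{equation*}
\av{\bZ\cdot\nabla Q}=\av{\bZ\cdot\nabla(Q-\tilde Q)}
+\av{(\bZ-\bY)\cdot\nabla\tilde Q},
\end{equation*}
and both terms are $O(M\bar T)$.

(d) Inertia: Equations (\ref{split}) and (\ref{Z}) give
$\av{\bZ\cdot\bN}=\av{\bY^<\cdot\bN^<}+O(M\bar T)$. If we expand the
square and use $\int\Psi=0$, we find
\begin{align}
J^<&\equiv-\frac12\iint\Psi(\bb)\,[\nabla\Psi(\ba)\cdot\bd_\ba]\,
|\bd_\ba-\bd_\bb|^2\,d^3a\,d^3b\nonumber\\
&=\bY^<\cdot\bN^<-\frac12\int\nabla\Psi\cdot\bd_\ba\,d^3a
\int\Psi|\bd_\bb|^2d^3b .
\label{J}
\end{align}
In the last product the second integral is $O(M^2)$. The first equals
$\int\nabla\Psi\cdot(\bd_\ba-\dl_\ba)\,d^3a$ by Eq.~(\ref{inc}), so its
mean modulus is $O(\bar T/M)$. Thus
$\av{\bZ\cdot\bN}=\av{J^<}+O(M\bar T)$.

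Now let $F_{\ba\bb}=|\bv(\bx+\ba)-\bv(\bx+\bb)|^2$ if this increment is
not large, and $F_{\ba\bb}=0$ otherwise. Define $J$ like $J^<$, but with
$\dl_\ba F_{\ba\bb}$ in place of $\bd_\ba|\bd_\ba-\bd_\bb|^2$. These two
vectors coincide unless one of the three increments $\dl_\ba$,
$\dl_\bb$, and $\dl_\ba-\dl_\bb$ is large, and both are bounded by
\begin{equation*}
C(1+|\ba|+|\bb|)\,M^2\,(M+|\dl_\ba-\bd_\ba|).
\end{equation*}
We apply Eq.~(\ref{cheb}) with $j=0$ and $j=1$, using $\ba-\bb$ as the
integration variable for the third increment, and obtain
$\av{|J-J^<|}\leq CM\bar T$.

The average of $J$ can be found exactly. Write
$\dl_\ba=\bv(\bx+\ba)-\bv(\bx)$. Because $F_{\ba\bb}$ is symmetric and
depends only on the points $\bx+\ba$ and $\bx+\bb$, the part of $J$ that
contains $\bv(\bx)$ is $-\frac14\bv\cdot\nabla e$, with
$e(\bx)=\iint\Psi(\ba)\Psi(\bb)F_{\ba\bb}\,d^3a\,d^3b$; its average
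vanishes. The other part has the average
$-\frac12\int\nabla\Theta\cdot\boldsymbol\alpha\,d^3z$, where
$\Theta=\Psi*\Psi$ and
$\boldsymbol\alpha(\bz)=\av{\bv(\bx+\bz)|\bd_\bz|^2}$. Since
$\nabla\Theta$ is odd and
$\boldsymbol\alpha(\bz)-\boldsymbol\alpha(-\bz)
=\av{\bd_\bz|\bd_\bz|^2}$, we get
\begin{equation*}
\av{J}=-\frac14\int(\bz\cdot\nabla\Theta)\,\Phi_M(r|\bz|)\,d^3z ,
\end{equation*}
where
$\Phi_M(r)=\av{(\bw_r\cdot\bn)|\bw_r|^21_{\{|\bw_r|\leq M\}}}$ is the
truncated third moment.

On collecting (a)--(d) we arrive at the relation we need:
\begin{multline}
\Big|\frac32\sigma^2-\frac14\int(\bz\cdot\nabla\Theta)\,
\Phi_M(r|\bz|)\,d^3z\Big|\\
\leq C\,[M\bar T(r)+M^2/R_r].
\label{khm}
\end{multline}
We integrate it with the measure $dr/r$ from $r_1$ to $r_2$, and denote
the left side of Eq.~(\ref{tail}) by $I$. The forcing term contributes
at least $c\ln(r_2/r_1)$. The term $M^2/R_r$ contributes at most $CM^2$,
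because $R_r\geq(r/\eta_d)^{4/3}$. Since
$\int\bz\cdot\nabla\Theta=-3\int\Theta=0$, we may subtract $\Phi_M(r)$
from $\Phi_M(r|\bz|)$. The integral over $r$ then leaves only two end
pieces, and $|\Phi_M|\leq M^3$ gives
\begin{equation*}
\Big|\int_{r_1}^{r_2}[\Phi_M(r|\bz|)-\Phi_M(r)]\frac{dr}r\Big|
\leq2M^3\big|\ln|\bz|\big| ,
\end{equation*}
so this term contributes at most $CM^3$. In $\int\bar T\,dr/r$, the
region where $r|\ba|$ lies in $[r_1,r_2]$ contributes at most $CI$.
Elsewhere we use Eq.~(\ref{chain}) in the form
\begin{equation}
T_M(r|\ba|)\leq s_2(r|\ba|)\leq C(1+|\ba|)^2|\ba|^{-2/3}s_2(r),
\label{out}
\end{equation}
together with $s_2(r)\leq M^2+T_M(r)$. For fixed $\ba$ the values of $r$
concerned have logarithmic measure at most $|\ln|\ba||$, so this region
contributes at most $C(M^2+I)$. Altogether
$c\ln(r_2/r_1)\leq C(MI+M^3)$, which proves Eq.~(\ref{tail}).

Suppose now that the increment distributions collapse under K41
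rescaling, as they would at a scale-invariant fixed point. Precisely,
take a sequence of steady states and inertial-range scales $r_j$ with
$r_j/L\to0$, and suppose that, for each fixed $\lambda\geq1$, the
distribution of $|\bw_{\lambda r_j}|$ converges, with its second moment,
to the same limit $P_*$ of finite variance. Apply Eq.~(\ref{tail}) to
$[r_j,\Lambda r_j]$ and let $j\to\infty$; Eq.~(\ref{out}) justifies
dominated convergence. Then let $\Lambda\to\infty$. We find
\begin{equation}
\int_{w>M}w^2\,dP_*(w)\geq\frac cM
\label{limit}
\end{equation}
whenever $M\geq1$ is not an atom of $P_*$, and hence, by monotonicity,
for all $M\geq1$. Integration over $M$ shows that {\em all moments of
$P_*$ of order $p\geq3$ are infinite}; if $P_*$ has a density
$\sim w^{-\mu}$, then $\mu\leq4$. This does not follow from the growth
of the mean flux, which could be carried by rare events that leave no
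trace in $P_*$. A tail exponent close to $4$ was seen in simulations of
the Burgers equation with the analogous force, where it was ascribed to
shocks \cite{cy}. It is also what the Kesten-Goldie theory \cite{kesten}
suggests, heuristically, for a multiplicative cascade that receives the
same input at each step. Equation (\ref{limit}) needs neither shocks nor
a cascade model.

At $y=4$ the mean flux grows logarithmically \cite{smp}, and this links
the tail to multiscaling at high orders. The standard energy budget
\cite{frisch}, weighted with $\hat\Gamma(kr)$, reads
\begin{multline*}
\frac A{L^3}\sum_{\bk\neq0}\frac{\hat\Gamma(kr)}{k^3}
=\frac1{4r}\int\nabla\Gamma\cdot\av{\dl_\ba|\dl_\ba|^2}\,d^3a\\
+\sum_\bk(\nu k^2+\nu_Hk^4)\hat\Gamma(kr)\av{|\bv_\bk|^2}
\end{multline*}
in the original units. The left side is at least $cA\ln(L/r)$. The first
term on the right is at most $CAs_3$, by Eq.~(\ref{chain}). The second
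is at most $CAs_2$, because
$\Sf_2=2\sum_\bk[1-\sin(kr)/(kr)]\av{|\bv_\bk|^2}$ and $R_r\geq1$. Since
$c\leq s_2\leq s_3^{2/3}$, we obtain $s_3\geq c_1\ln(L/r)$ with a
constant $c_1>0$. Assume now that the tail is as light as
Eq.~(\ref{tail}) permits, namely,
\begin{equation}
T_M(r)\leq B/M\qquad(M\geq1)
\label{hyp}
\end{equation}
throughout the inertial range, with $B$ independent of the Reynolds
number. Then $s_2\leq1+B$, and
$s_p=(p-2)\int_0^\infty M^{p-3}T_M\,dM$ is bounded for $2<p<3$. By the
argument that led to Eq.~(\ref{rigid}), $\Sf_p$ is comparable to
$(Ar)^{p/3}$ for all $0<p<3$. For $p>3$ we split the integral for $s_3$
at $1$ and at $M$:
\begin{equation*}
c_1\ln(L/r)\leq s_3\leq1+B+B\ln M+M^{3-p}s_p .
\end{equation*}
The choice $M=(L/r)^\gamma$, with $\gamma=c_1/(2B)$, gives
$s_p\geq(L/r)^{\gamma(p-3)}$ for large $L/r$. Thus Eq.~(\ref{hyp})
implies
\begin{equation}
\begin{aligned}
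\zeta_p&=p/3 &&(0<p<3),\\
\zeta_p&\leq p/3-\gamma(p-3) &&(p>3).
\end{aligned}
\label{kink}
\end{equation}
This is true multiscaling, but with a corner at $p=3$ that the SL curve
does not have. We have not proved Eq.~(\ref{hyp}), so Eq.~(\ref{kink}),
unlike Eqs.~(\ref{main}) and (\ref{tail}), is conditional.

The bound (\ref{dens}) also bears on the geometry of the flow. It shows
that the mean volume fraction in which the band-passed velocity is
smaller than $\theta u_r$ is at most $C\theta s_2$. If $y=4$ and
$\Sf_2/(Ar)^{2/3}$ is bounded, eddies with a fixed fraction of the K41
amplitude therefore fill most of the box at every inertial-range scale.
In a flow with $\zeta_1>1/3$, by contrast, Eq.~(\ref{chain}) and
Markov's inequality show that such eddies occupy a vanishing fraction of
the volume as $r/L\to0$. This may be related to the absence of
well-defined vortex filaments that SMP noticed in the RFNSE, but our
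bounds do not reach the dissipation scales that dominate the vorticity.

In summary, we have proved that $\Sf_1\Sf_2\geq cAr^{y-3}$ in the
inertial range of every steady state of the RFNSE. Consequently the
low-order anomalous exponents measured for the $3d$NSE cannot be those
of the RFNSE at $y=4$ or slightly above it, and at $y=4$ a K41 spectrum
excludes even the SL ratios. We have also proved that K41 scaling of the
increment distribution at $y=4$ entails a heavy tail with an infinite
third moment. We have not shown that the exponents exist, and we have no
matching upper bounds on $\Sf_p$. A proof of Eq.~(\ref{hyp}) would
supply these for $p<3$ and would establish multiscaling for $p>3$; it
would be interesting to test it by plotting $MT_M(r)$ against $M$ in
high-resolution simulations.

\end{document}
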